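\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{hyp}[thm]{Hypotheses}
\newtheorem{thml}{Theorem}
\renewcommand*{\thethml}{\Alph{thml}}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\upshape(\roman{enumi})}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\FF}{\mathbb F}
\newcommand{\cF}{\mathcal F}
\newcommand{\CCC}{\mathsf C}
\newcommand{\DDD}{\mathsf D}
\newcommand{\QQQ}{\mathsf Q}
\newcommand{\SD}{\mathsf{SD}}
\newcommand{\AAA}{\mathsf A}
\newcommand{\SSS}{\mathsf S}
\newcommand{\bC}{\mathbf C}
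\newcommand{\bN}{\mathbf N}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bO}{\mathbf O}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\normal}{\trianglelefteq}

\begin{document}
\title{The blocks with at most seven irreducible characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be a $p$-block with defect group $D$. Using the recent proof of the blockwise Alperin weight conjecture, we show that $k(B)=5$ forces $D$ to be $\CCC_5$, $\CCC_7$, $\DDD_8$ or $\QQQ_8$, without assuming the Alperin--McKay conjecture. We also show that $k(B)=6$ forces $|D|=9$, and we determine $D$ when $k(B)=7$ and $D$ is not a nonabelian $3$-group. These last two results assume the Alperin--McKay conjecture only when $D$ is nonabelian and $p\in\{3,5,7\}$.
\end{abstract}
\maketitle

\section{Introduction}

Let $B$ be a $p$-block of a finite group $G$, with defect group $D$ and with $k(B)$ irreducible ordinary characters. How much of $D$ can be read off from $k(B)$? It is classical that $k(B)=1$ exactly when $D=1$, and Brandt \cite{Bra} showed that $k(B)=2$ exactly when $|D|=2$. The possible defect groups for $k(B)=3$ were found by K\"ulshammer, Navarro, Sambale and Tiep \cite{KNST}, and those for $k(B)=4$ and $5$ by Mart\'inez, Rizo and Sanus \cite{MRS4,MRS5}. All three results assume the Alperin--McKay conjecture for $B$. For principal blocks the classification is unconditional and reaches $k(B)=6$; see \cite{HSV} and its references.

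The Alperin--McKay conjecture is a theorem for $p=2$ \cite{Ruh}, but is still open for odd primes. There have, however, been two related advances in 2026. Fan \cite{Fan} proved that $k(B)\geq2\sqrt{p-1}$ when $D>1$, and bounded $|D|$ in terms of $k(B)$; the bound is far too large to give a classification. The blockwise Alperin weight conjecture was proved in the preprint \cite{OAI}. We use the latter theorem to remove the hypothesis from \cite{MRS4,MRS5}.

\begin{thml}\label{A}
Let $B$ be a $p$-block of a finite group, with defect group $D$.
\begin{enumerate}
\item If $k(B)=3$, then $D\cong\CCC_3$.
\item If $k(B)=4$, then $D\cong\CCC_4$, $\CCC_2\times\CCC_2$ or $\CCC_5$.
\item If $k(B)=5$, then $D\cong\CCC_5$, $\CCC_7$, $\DDD_8$ or $\QQQ_8$.
\end{enumerate}
\end{thml}

Part (i) also follows quickly from \cite{OAI} and \cite{HKKS}. In general, the weight conjecture gives $k(B)$ at once when $D$ is abelian, and the difficulty lies in excluding nonabelian defect groups. Our second result treats the next two values of $k(B)$.

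\begin{thml}\label{B}
Let $B$ be a $p$-block of a finite group, with defect group $D$. If $D$ is nonabelian and $p\in\{3,5,7\}$, assume that the Alperin--McKay conjecture holds for $B$.
\begin{enumerate}
\item If $k(B)=6$, then $|D|=9$.
\item If $k(B)=7$, then $D\cong\CCC_7$, $\CCC_{11}$, $\CCC_{13}$, $\QQQ_8$, $\DDD_{16}$, $\SD_{16}$ or $\QQQ_{16}$, except possibly when $p=3$, $D$ is nonabelian, $|D:D'|=9$ and $B$ has exactly one character of positive height.
\end{enumerate}
\end{thml}

All the listed groups occur, already for principal blocks of solvable groups. We have not been able to remove the remaining hypothesis from Theorem \ref{B}, or to rule out the exception in (ii), of which we know no example. For blocks that satisfy the Alperin--McKay conjecture, neither theorem depends on \cite{OAI}.

Both theorems rest on a statement about projective characters. If a finite group $X$ acts on a group $V$ and $\al\in H^2(X,\mathbb C^\times)$, we write $k_\al(X)$ for the number of irreducible projective $\al$-characters of $X$, and
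$$K_\al(X,V)=\sum_{v\in V/X}k_\al(X_v),$$
where $v$ runs over representatives of the orbits.

\begin{thml}\label{C}
Let $p$ be odd, let a $p'$-group $E$ act on an abelian $p$-group $V>1$, and let $\al\in H^2(E,\mathbb C^\times)$. If $K_\al(E,V)\leq7$, then either $|V|=p$, or $|V|=9$ and $K_\al(E,V)=6$.
\end{thml}

The number $7$ cannot be increased, since $\CCC_5^2\rtimes\QQQ_8$ has eight classes. The reduction to this count, and the use of Higgs's theorem \cite{Hig} to obtain stabilizers of square order, come from \cite{MRS4,MRS5}. Fan \cite[\S2]{Fan} studies the same count, and our treatment of imprimitive groups and of components shares ideas with his. In \cite{MRS5} the groups of rank at most $4$ are examined by computer. We replace this by a trace inequality, in the spirit of Brandt's bound \cite{Bra}, and a parity argument.

Section \ref{s2} deduces Theorems \ref{A} and \ref{B} from Theorem \ref{C}. Section \ref{s3} contains the trace inequality and its consequences, and Section \ref{s4} proves Theorem \ref{C}.

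\section{The reduction}\label{s2}

\subsection{Preliminary results}

We write $\Irr_\al(X)$ for the set of irreducible $\al$-characters, and keep the name $\al$ for restrictions. For $g\in X$, the map $\al_g(h)=\al(g,h)/\al(h,g)$ is a linear character of $\bC_X(g)$, and $g$ is \emph{regular} if $\al_g=1$. There are $k_\al(X)$ regular classes. For abelian $V$, the number $K_\al(X,V)$ counts the $\al$-characters of $\Irr(V)\rtimes X$. We put $c_\al(X,V)=K_\al(X,V)-k_\al(X)$, and write $v_\ell$ for the $\ell$-adic valuation.

\begin{lem}\label{basic}
Let $X$ act on an abelian $p$-group $V>1$.
\begin{enumerate}
\item If $N\normal X$, then $k_\al(X)=\sum_\theta k_\beta(X_\theta/N)$, where $\theta$ runs over the orbits on $\Irr_\al(N)$ and $\beta$ depends on $\theta$. If $N$ centralizes $V$, then likewise $K_\al(X,V)=\sum_\theta K_\beta(X_\theta/N,V)$.
\item If $Y\leq X$, then $k_\al(Y)\leq|X:Y|k_\al(X)$.
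\item If $k_\al(X)=1$, then $|X|$ is a square. If $k_\al(X)\leq2$, then $k_\al(T)=1$ for every Sylow subgroup $T$ of odd order; so $|T|$ is a square, and $T$ is trivial or noncyclic.
\item If $X$ acts freely on $V^\#=V\setminus\{0\}$, then $\al=1$.
\item Let $p\nmid|X|$. If $p=3$, then $3\mid K_\al(X,V)$. If $p=2$, then $K_\al(X,V)\equiv|V||X|\pmod 8$.
\item Let $p\nmid|X|$ and let $V$ be cyclic. Then $K_\al(X,V)$ is a sum of terms $e+(|V|-1)/e$ with $e\mid p-1$, and $k_\al(X)$ is the sum of these $e$. There is one term if the action is faithful.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (i) and (ii) are standard Clifford theory. Part (iii) is \cite[Theorem 8.3]{Nav} and \cite[Theorem B and Proposition 2.2]{Hig}. In (iv) the Sylow subgroups are cyclic or quaternion. In (v) the degrees are prime to $p$ and their squares add up to $|V||X|$. Part (vi) follows from (i) and (iv).
\end{proof}

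\begin{lem}\label{forms}
Let $N\normal X$ be a $2$-group with cyclic centre, $|N'|=2$ and $W=N/\bZ(N)\cong\CCC_2^4$. Suppose that $|\bC_X(W):N|$ is odd, and that the image of $X$ in $\Sp_4(2)\cong\SSS_6$ contains $\Omega_4^-(2)\cong\AAA_5$. Then $X$ has at least three orbits on $\Irr_\al(N)$, one of them of length divisible by $5$. If $|\bZ(N)|=2$, then $X$ also has a fixed point.
\end{lem}

\begin{proof}
The pairing of $\bZ(N)$ with $W$ given by $\al$ is trivial, because $W$ is irreducible and $\bZ(N)$ is cyclic. So each $\zeta\in\Irr_\al(\bZ(N))$ is $N$-invariant and defines an alternating form $b_\zeta$ on $W$, with $|\mathrm{rad}\,b_\zeta|$ characters of $N$ above $\zeta$. These forms fill an invariant coset $\{b,b+\omega\}$, where $\omega$ is the commutator form. Since $\Omega_4^-(2)$ is absolutely irreducible, the coset is $\{0,\omega\}$. If $b_\zeta=\omega$, there is one character above $\zeta$. If $b_\zeta=0$ there are $16$, and an element of order $5$ fixes just one of them. The group $X_\zeta$ permutes them through a subgroup of $\SSS_6$, and no such subgroup is transitive on $16$ points.
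\end{proof}

From the lists of Hering and Liebeck (see \cite{Lie} and its Appendix 1) we need only the following.

\begin{thm}\label{HL}
Let $p$ be odd, and let $X\leq\GL_n(p)$ be irreducible with at most two orbits on nonzero vectors.
\begin{enumerate}
\item If $X$ is a primitive $p'$-group with a component, then $\SL_2(5)$ or $\Sp_4(3)$ is normal in $X$.
\item Suppose that $p\leq5$, $n\geq3$, $|X|_p=p$, and the elements of order $p$ have a single Jordan block. Then either $n=p$ and $X\leq\Gamma\mathrm L_1(p^p)$, or $p^n=5^4$ and $X$ has two orbits. In the second case $\SL_2(9)\normal X$, or $X$ normalizes $4\circ2^{1+4}$.
\end{enumerate}
\end{thm}

\subsection{Weights}

Let $\cF$ be the fusion system of $B$ on $D$, with Brauer pairs $(Q,e_Q)$, and let $E=\Out_\cF(D)$. Each centric $Q\leq D$ carries a K\"ulshammer--Puig class on $\Out_\cF(Q)$. These classes have $p'$-order and are compatible with one another (see \cite{KLLS}), and we denote them all by $\al$. Let $z_\al(X)$ be the number of $\al$-characters of $X$ of $p$-defect zero, and put
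$$\kappa_\al(X,V)=\sum_{w\in V/X}z_\al(X_w).$$

By \cite[Theorem 1.1]{OAI}, the number of irreducible Brauer characters of any block equals its number of classes of weights. Applying this to each subsection in Brauer's formula for $k(B)$ gives
\begin{equation}\label{weights}
k(B)=\sum_Q\kappa_\al\bigl(\Out_\cF(Q),\bZ(Q)\bigr),
\end{equation}
where $Q$ runs over the $\cF$-classes of centric subgroups (compare \cite{KLLS}). We regard the right side as counting \emph{triples} $(w,Q,\varphi)$, and call $Q$ the \emph{vertex}. There are $K_\al(E,\bZ(D))$ triples with vertex $D$. Every fully centralized $w\in D$ lies in a triple with vertex $\bC_D(w)$.

If $N\normal X$ centralizes $V$, then Clifford theory gives
\begin{equation}\label{cliff}
\kappa_\al(X,V)=\sum_\theta\kappa_\beta(X_\theta/N,V),
\end{equation}
where $\theta$ runs over the orbits of defect zero characters in $\Irr_\al(N)$, and each $\beta$ has $p'$-order.

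\begin{lem}\label{one}
Let $X$ act on an elementary abelian $p$-group $V$ with kernel $N$. If $z_\al(N)>0$ and $|X:N|_p\leq p$, then $\kappa_\al(X,V)\geq1$.
\end{lem}

\begin{proof}
By \eqref{cliff} we may assume that $N=1$ and $|X|_p=p$. Realize $\al$ by a central $p'$-extension $\hat X$. The $\al$-characters of $\Irr(V)\rtimes X$ form a block of $\Irr(V)\rtimes\hat X$ whose defect groups are the nonabelian Sylow subgroups. By the height zero theorem \cite{MNST}, some degree $|X:X_w|\psi(1)$, with $\psi\in\Irr_\al(X_w)$, is divisible by $p$. This $\psi$ has defect zero.
\end{proof}

\begin{lem}\label{jordan}
Let $p\in\{3,5\}$. Let $X\leq\GL(V)$ have a Sylow $p$-subgroup $P$ of order $p$, such that $Z=\bC_V(P)$ has order $p$.
\begin{enumerate}
\item If $\dim V=2$, then $\kappa_\al(X,V)=c_\al(\bN_X(P)/P,V/Z)$.
\item If $\dim V\geq3$, then $\kappa_\al(X,V)\geq2$.
\end{enumerate}
\end{lem}

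\begin{proof}
(i) If $P\normal X$, only the vectors outside $Z$ contribute, and the claim is clear. Otherwise $\SL_2(p)\leq X$, the class $\al$ is trivial, and both sides equal $|X:\SL_2(p)|$.

(ii) Suppose that $\kappa_\al(X,V)\leq1$. The vectors lying in no conjugate of $Z$ have $p'$-stabilizers, so they form at most one orbit. Hence $\tilde X=X\FF_p^\times$ has at most two orbits on $V^\#$.

Let $V_1$ be a proper nonzero submodule. It contains all conjugates of $Z$, so $V\setminus V_1$ is an orbit. Its length has $p$-part $|V_1|$, whence $V_1=Z$. As $\dim V\leq p$, Theorem \ref{HL}(ii) shows that $\dim V/Z=2$. Then $\bO^{p'}(X)\cong\SL_2(p)$, and its central involution splits $V$. This is absurd, so $V$ is irreducible and Theorem \ref{HL}(ii) applies to $\tilde X$.

If $X\leq\Gamma\mathrm L_1(p^p)$, put $C=X\cap\FF_{p^p}^\times$. Then $|C:\bC_C(P)|$ is a nontrivial divisor of $13$ or of $11\cdot71$. So $z_\al(X)=(|C|-|\bC_C(P)|)/p\geq2$, a contradiction.

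If $|V|=5^4$, some vector has a $5'$-stabilizer, so it suffices to prove that $z_\al(X)>0$. If $\SL_2(9)\normal X$, use a projective character of $\SL_2(9)$ of degree $5$ or $15$. Otherwise $X$ normalizes $\tilde N=4\circ2^{1+4}$. The two orbits on $1$-spaces are then the $60$ eigenlines of maximal abelian subgroups of $\tilde N$ and the other $96$ lines. Since $32\nmid|\SSS_6|$, we get $\tilde N\leq\tilde X$. Also $\tilde X/\tilde N\leq\Sp_4(2)$ is transitive on the $15$ isotropic planes, so it contains a conjugate of $\Omega_4^-(2)$. By Lemma \ref{forms}, some $\al$-character of $X\cap\tilde N$ has a $5'$-stabilizer, and so $z_\al(X)>0$.
\end{proof}

\subsection{Nonabelian defect groups}

For the rest of this section we assume Theorem \ref{C}.

\begin{thm}\label{nonab}
If $p$ is odd and $D$ is nonabelian, then $k(B)\geq6$. If moreover $p\geq11$, then $k(B)\geq8$.
\end{thm}

\begin{proof}
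Suppose not, and put $Z=\bZ(D)$. Since $K_\al(E,Z)\leq k(B)$, Theorem \ref{C} gives $|Z|=p$. As $D$ is noncyclic, $W=\Omega_1(\bZ_2(D))/Z$ is nontrivial.

\smallskip
\textit{Step 1. We have $p\leq5$. There are at least $\min\{2,c_\al(E,W)\}$ triples $(w,R,\varphi)$ with $w^p=1$ and $|D:R|=p$.}

Each subgroup $\langle uZ\rangle$ of order $p$ in $W$ gives a centric maximal subgroup $R=\bC_D(u)$. Two of these are $\cF$-conjugate only if the subgroups of $W$ are $E$-conjugate. Put $H=\Out_\cF(R)$, $P=D/R$ and $V=\Omega_1(\bZ(R))$. Then $\bC_V(P)=Z<V$, so $N=\bC_H(V)$ is a $p'$-group. Lemma \ref{one} gives $k(B)>K_\al(E,Z)\geq2\sqrt{p-1}$. This settles $p\geq7$.

If $|V|\geq p^3$, take a $P$-invariant $\theta\in\Irr_\al(N)$. Then \eqref{cliff} and Lemma \ref{jordan}(ii) give $\kappa_\al(H,V)\geq2$.

If $|V|=p^2$, apply Lemma \ref{jordan}(i) to each $P$-invariant $\theta$, and put $H_1=N\bN_H(P)$. Summing over $\theta$, we count the $H_1$-classes of pairs $(\bar w,\phi)$, where $\bar w\in(V/Z)^\#$ and $\phi$ is an irreducible Brauer $\al$-character of $(H_1)_{\bar w}$ of positive defect. By the theory of blocks of defect one, we may replace $H_1$ by $\bN_H(P)$ in this count. Now $\bN_H(P)/P$ is the stabilizer $E_R$ of $V/Z$ in $E$. So $\kappa_\al(H,V)\geq c_\al(E_R,V/Z)$. If $|V|=p^2$ for every $R$, these bounds add up to $c_\al(E,W)$.

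\smallskip
\textit{Step 2. We have $p=3$, $|W|=3$, $k_\al(E)=2$ and $c_\al(E,W)=1$.}

If $p=5$, then $K_\al(E,Z)=4$, so $k_\al(E)=2$ by Lemma \ref{basic}(vi). Then $c_\al(E,W)\geq2$ and $k(B)\geq6$. Thus $p=3$, $K_\al(E,Z)=3$ and $k_\al(E)\leq2$.

If some $V$ above has order at least $27$, then $x\in D\setminus R$ acts on it with a Jordan block of size $3$. So $xV$ contains elements of order at least $9$, and $k(B)\geq3+2+1$. Hence every $V$ has order $9$, and the proof of Step 1 gives $c_\al(E,W)\leq2$. By Theorem \ref{C}, $|W|=3$.

In a group of exponent $3$ the class is at most $3$, and $[a,b,c]$ is alternating. If $[a,b,c]\neq1$, then $[a,b]$, $[b,c]$, $[c,a]$ are independent modulo the centre. So $|W|=3$ shows that $D$ does not have exponent $3$, and an element of order $9$ gives a triple. Therefore $c_\al(E,W)=1$ and $k_\al(E)=2$.

\smallskip
Write $U=\Omega_1(\bZ_2(D))$ and $R=\bC_D(U)$, so that $U=\Omega_1(\bZ(R))$ has order $9$. We have found five triples, and therefore:
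\begin{equation}\label{dagger}
\text{every triple $(w,Q,\varphi)$ with $w^3=1$ has vertex $D$ or $R$.}
\end{equation}
A normal subgroup of $D$ with noncyclic centre contains $U$ in its centre. In particular, an element of order $3$ whose centralizer has index at most $3$ lies in $U$.

\smallskip
\textit{Step 3. $D$ has a normal elementary abelian subgroup of order $27$.}

Otherwise $D$ has rank $2$ \cite[Theorem 5.4.15]{Gor}. Then $\Omega_1(R)=U$, so $E$ acts faithfully on $U$ and $E\leq\CCC_2^2$. By Step 2, $E$ has order $2$ and inverts $Z$ and $U/Z$. It therefore centralizes $D/R\cong\Hom(U/Z,Z)$.

Let $Q$ be essential. Its action on a critical subgroup of exponent $3$ \cite[Theorem 5.3.13]{Gor} shows that $\Out_\cF(Q)$ is $\SL_2(3)$ or $\GL_2(3)$. This gives a triple $(1,Q,\varphi)$, so $Q=R$ by \eqref{dagger}. By Alperin's fusion theorem, an element of $D\setminus R$ is conjugate neither to its inverse nor to an element of $R$. Hence $k(B)\geq3+1+2$.

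\smallskip
\textit{Step 4. If $Q\normal D$ is centric of index $9$, then $A=\Omega_1(\bZ(Q))$ has order at most $9$.}

Suppose that $|A|>9$. Then $U<A$ and $Q<R$. As a module for the abelian group $D/Q$, the group $A$ has socle $Z$ and second socle $U$. So it is uniserial, and some $x\in D/Q$ has a single Jordan block on $A$. Since $\bC_A(R)=U$, we have $\langle x^3\rangle\neq R/Q$. Hence $x$ has order $3$ and $|A|=27$.

The elements of $A\setminus U$ have centralizer $Q$ in $D$, so $D/Q$ acts faithfully on $A$. A subgroup of $\GL_3(3)$ whose Sylow $3$-subgroup has order $9$ and contains a single Jordan block is $3$-closed. So the elements of $A\setminus U$ have $3'$-stabilizers in $\Out_\cF(Q)$, against \eqref{dagger}.

\smallskip
\textit{Step 5. The final contradiction.}

Let $\mathcal V$ be the set of elements of order $3$ whose centralizer in $D$ has index $9$. It is nonempty by Step 3, and by \eqref{dagger} none of its members is fully centralized. For $v\in\mathcal V$, the group $\bC_D(v)$ is not essential. If it is normal, this follows from Step 4. Otherwise its outer automizer has Sylow $3$-subgroups of order $3$ that move $v$, and Lemma \ref{one} contradicts \eqref{dagger}.

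By Alperin's fusion theorem, some $v\in\mathcal V$ is sent into $U$ by an automorphism of an essential maximal subgroup $Q\geq\bC_D(v)$. Then $Q\neq R$, so $\bZ(Q)$ is cyclic and $U\leq Q$. Let $Y/Z=\bZ(Q/Z)$. The group $X=\Omega_1(Y)$ has exponent $3$ and contains $U$ and $v$. The group $H=\Out_\cF(Q)$ acts on $X/Z$, and $D/Q$ acts nontrivially. By Lemma \ref{one}, $z_\al(H_{wZ})>0$ for some $w\in X$. By \eqref{dagger}, $w\notin Z$.

Suppose first that no $\Aut_\cF(Q)$-conjugate $w'$ of $w$ lies in $U$. Then $w'\in\mathcal V$ and $\bC_D(w')=\bC_Q(w')$. If this group lay in a second maximal subgroup of $D$, it would be normal, hence equal to $\bC_Q(U)$. That would give $w'\in U$, because $X/Z$ embeds in $\Hom(Q,Z)$. So $Q$ is the only essential subgroup containing $\bC_D(w')$. The same holds for the $\Aut_\cF(D)$-conjugates of $w'$ and $Q$. By Alperin's theorem $w$ is then fully centralized, a contradiction.

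So we may take $w\in U$. Put $C=\bC_G(U)$ and $Q_1=Q\cap R$. The subgroup of $H$ centralizing $Z$ and $U/Z$ is normal in $H_{wZ}$, so it has an $\al$-character of defect zero. Thus the block $e_U$ of $CD=CQ$ has a weight with vertex $Q$. Apply Brauer's first main theorem to $Q/Q_1\leq\bN_{CQ}(Q_1)/Q_1$. We obtain a block with defect group $Q/Q_1$, and it covers a block of defect zero of $\bN_C(Q_1)/Q_1$. So the block $e_U$ of $C$ has a weight with Brauer pair $(Q_1,e_{Q_1})$. Hence $Q_1$ is centric, and the centralizer of $U$ in $\Out_\cF(Q_1)$ has an $\al$-character of defect zero. By Step 4, $U=\Omega_1(\bZ(Q_1))$. Now Lemma \ref{one} contradicts \eqref{dagger}.
\end{proof}

\subsection{The reduction theorem}

\begin{thm}
Theorem \ref{C} implies Theorems \ref{A} and \ref{B}.
\end{thm}

\begin{proof}
Let $3\leq k(B)\leq7$. The Brauer correspondent of $B$ has $K_\al(E,\Irr(D/D'))$ characters of height zero, and $E$ acts faithfully on $D/D'$.

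Let $p=2$. By \cite{Ruh} and Lemma \ref{basic}(v), $|D:D'|\leq4$. So either $|D|=4=k(B)$, or $D$ is dihedral, semidihedral or quaternion. The results of Brauer and Olsson \cite[Theorem 8.1]{Sam} give $k(B)=5$ for $\DDD_8$, $k(B)\in\{5,7\}$ for $\QQQ_8$, $k(B)\geq7$ if $|D|=16$, and $k(B)\geq11$ if $|D|\geq32$.

Let $p$ be odd and $D$ abelian. Then $k(B)=K_\al(E,D)$, by \eqref{weights} or by the Alperin--McKay conjecture and \cite{KM}. By Theorem \ref{C}, either $|D|=9$ and $k(B)=6$, or $|D|=p$ and $k(B)=e+(p-1)/e$. In the second case the pair $(k(B),p)$ is $(3,3)$, $(4,5)$, $(5,5)$, $(5,7)$, $(7,7)$, $(7,11)$ or $(7,13)$.

Finally, let $p$ be odd and $D$ nonabelian. By Theorem \ref{nonab}, only the case in which we assume the Alperin--McKay conjecture remains. As $D/D'$ is noncyclic, Theorem \ref{C} gives $|D:D'|=9$ and $k_0(B)=6$. By \cite{MNST}, $k(B)=7$.
\end{proof}

\section{Some results on projective characters}\label{s3}

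We first reduce Theorem \ref{C} to a minimal situation. By Lemma \ref{basic}(i) we may assume that the action is faithful, and Lemma \ref{basic}(vi) settles cyclic $V$.

Let $V=\CCC_3^2$. Stabilizers of nonzero vectors are cyclic. So $K_\al(E,V)=3$ would force $E$ to act freely with $|E|\geq4$, or to be $\SD_{16}$. In both cases $\al=1$ and $k_\al(E)\geq4$. Hence $K_\al(E,V)\geq6$, by Lemma \ref{basic}(v). If $V$ is not elementary abelian, then $K_\al(E,V)>K_\al(E,\Omega_1(V))$. By Lemma \ref{basic}(v) again, it suffices to treat elementary abelian groups.

If $V=V_1\oplus V_2$ is a reducible counterexample with $|V_2|\geq|V_1|$, then $|V_2|>3$ and
$$K_\al(E,V)=\sum_{v\in V_1/E}K_\al(E_v,V_2)\geq2\cdot4,$$
by induction. So it remains to show that the following cannot occur.

\begin{hyp}\label{hyp}
The prime $p$ is odd, $E\leq\GL(V)$ is an irreducible $p'$-group, $|V|=p^d\neq9$, $d\geq2$, and $K=K_\al(E,V)\leq7$. Theorem \ref{C} holds for all groups of order less than $|V|$.
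\end{hyp}

We assume this from now on. Put $l=k_\al(E)$, let $r$ be the number of orbits on $V^\#$, and let
$$\eps=K-l-r=\sum_{v\in V^\#/E}(k_\al(E_v)-1).$$
Let $\chi$ be the Brauer character of $V$, and let $\nu=|E|^{-1}\sum_h\chi(h^2)$. The constituents of $\chi$ are distinct Galois conjugates, so $\nu\leq d/2$. If $\nu>0$, then $E$ preserves a nondegenerate quadratic form, and so $r\geq p$ when $d\geq3$.

\begin{lem}\label{trace}
We have $\eps\geq2d-\frac{17}{16}(l-1)d-\nu$.
\end{lem}

\begin{proof}
For any group $X$ we have $k_\al(X)=|X|^{-1}\sum_{gh=hg}\al_g(h)$. Let $\pi_g$ and $\chi_g$ be the permutation character and the Brauer character of $\bC_E(g)$ on $\bC_V(g)$. Summing over stabilizers gives $K=\sum_g[\pi_g\al_g,1]$, where $g$ runs over the classes of $E$. The class $g=1$ contributes $r+1$, so
$$\eps=\sum_{g\neq1}[(\pi_g-1)\al_g,1].$$
As $p$ is odd, polynomials of degree at most $2$ embed in the functions on $\bC_V(g)$. Since $\pi_g$ is real, it contains $1+\chi_g+S^2\chi_g$. Also $S^2\chi_g(h)=\Lambda^2\chi_g(h)+\chi_g(h^2)$. Therefore
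$$\eps\geq T_1+T_2-[\chi,1]-\nu,\qquad T_j=\frac1{|E|}\sum_{gh=hg}\al_g(h)\chi_g(h^j).$$
Here $[\chi,1]=0$, and $\chi_g(h^j)$ is the average of $\chi(g^ih^j)$ over $0\leq i<2|E|$.

Let $\mathcal R$ be a set of representatives of the regular classes. The number $\al_g(h)$ is unchanged if one of $g,h$ is multiplied by a power of the other. In $T_1$, replace $h$ by $g^{-i}h$ and sum over $g$. This gives $T_1=\sum_{h\in\mathcal R}\chi(h)$. In $T_2$, replace $h$ by $g^{-\lfloor i/2\rfloor}h$. The terms with $i$ even give $\frac12\sum_{h\in\mathcal R}\chi(h^2)$. In those with $i$ odd, replace $g$ by $gh^{-2}$ and sum over $h$, to get $\frac12\sum_{g\in\mathcal R}\chi(g)$. Thus
$$T_1+T_2=\sum_{h\in\mathcal R}\tfrac12\bigl(3\chi(h)+\chi(h^2)\bigr).$$
The identity contributes $2d$. For any other $h$, an eigenvalue with real part $x$ contributes real part $\frac12(3x+2x^2-1)\geq-\frac{17}{16}$.
\end{proof}

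\begin{lem}\label{parity}
Let $d\geq3$.
\begin{enumerate}
\item If $r\geq3$, then $l\geq3$. Hence $r\leq4$, and $r\leq3$ if $p=3$.
\item If $V^\#$ is the disjoint union of at least three nonempty $E$-invariant sets $\Omega_i$, then $v_\ell(|\Omega_i|)\equiv v_\ell(|E|)\pmod2$ for all $i$ and for $\ell\in\{3,7\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $r\geq3$. If $l=1$, then $\eps\geq3d/2>4$, which is too large. If $l=2$, then $2\geq\eps\geq15d/16-\nu$. This forces $\nu>0$, and $\eps\geq7d/16>1$. So $K=7$ and $p\leq r=3$, against Lemma \ref{basic}(v).

(ii) By (i), $r+\eps\leq4$. If $r=3$, each $\Omega_i$ is an orbit with $k_\al(E_v)\leq2$, and Lemma \ref{basic}(iii) applies. If $r=4$, all stabilizers of nonzero vectors have square order, and each $\Omega_i$ consists of one or two orbits. The claim follows because $v_\ell(a^2+b^2)$ is always even.
\end{proof}

\section{Proof of Theorem \ref{C}}\label{s4}

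\subsection{The imprimitive case}

\begin{pro}\label{imp}
The group $E$ is primitive.
\end{pro}

\begin{proof}
Let $E$ permute the summands of $V=W_1\oplus\dots\oplus W_t$ transitively, where $t\geq2$, and put $w=|W_1|-1$. If $t\geq3$, partition $V^\#$ by the number of nonzero coordinates. The sizes of the parts are $3w,3w^2,w^3$ if $t=3$, and $4w,6w^2,4w^3,w^4$ if $t=4$. So Lemma \ref{parity} gives $t=2$.

Let $H$ be the stabilizer of $W_1$. Then $\sum_{v\in W_1/H}K_\al(H_v,W_2)=K_\al(H,V)\leq2K\leq14$. By induction, $|W_1|$ is $p$ or $9$. Write $K=l+c_1+c_2$, where $c_i$ is the contribution of the vectors with $i$ nonzero coordinates.

Let $|W_1|=9$, so that $K\leq6$. For $v\in W_1^\#$, Lemma \ref{basic}(ii) gives
$$2l+c_1\geq K_\al(H,W_1)\geq6,\qquad c_1+2c_2\geq K_\al(H_v,W_2)\geq6.$$
Equality must hold throughout, so $l\leq2$. Then $r=2$ by Lemma \ref{parity}(i), and so $\nu\leq0$. Lemma \ref{trace} gives $\eps\geq4$, a contradiction.

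So $d=2$ and $p\geq5$. The stabilizers of nonzero vectors are cyclic, and $K=l+\sum_{v\in V^\#/E}|E_v|$.

For $p=5$, the irreducible subgroups of $\CCC_4\wr\CCC_2$ are as follows. The groups $\CCC_8$, $\QQQ_8$ and the modular group of order $16$ have trivial multiplier, and give $K=11$, $8$ and $13$. The groups $\DDD_8$, $\CCC_4\circ\DDD_8$ and $\CCC_4\wr\CCC_2$ have $l\geq2$, and $\sum|E_v|=9$, $6$ and $6$.

Let $p\geq7$. Suppose that $H$ induces on $W_1$ a group of order $h=(p-1)/s$, with kernel of order $c$. Then $c\mid h$ and $c_1=sc$. The group $H$ has $s^2h/c$ orbits on the vectors with two nonzero coordinates, all of them regular. Interchanging the coordinates inverts $H^2(H,\mathbb C^\times)$, because $H$ is a quotient of a symmetric sublattice of $\mathbb Z^2$. So the restriction of $\al$ to $H$ has order $j\leq2$, where $j\mid c$, and $k_\al(H)=hc/j^2$. Hence
$$K=sc+\frac{hc}{2j^2}+\frac{s^2h}{2c}+\frac32\Phi,$$
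where $\Phi$ is the number of fixed points of $E/H$ on $\Irr_\al(H)$ and on those $s^2h/c$ orbits. The first three terms exceed $7$ unless $(s,h,c)=(1,6,1)$, or $j=2$ and $(s,h,c)$ is $(1,6,2)$ or $(1,10,2)$. In the first case they add up to $7$, and $\Phi>0$ by Lemma \ref{basic}(iv). In the other cases they add up to at least $5$, and $\Phi\geq2$ because both sets have odd size $h/2$.
\end{proof}

Let $Z$ be a maximal abelian normal subgroup of $E$. By primitivity, $Z$ is cyclic and spans a field $F$ of order $q=p^f$. Put $A=\bC_E(Z)$, so that $E/A$ embeds in $\mathrm{Gal}(F/\FF_p)$.

\subsection{Semilinear groups}

\begin{pro}\label{semi}
We have $A>Z$.
\end{pro}

\begin{proof}
Otherwise $V=F$ and $E\leq\Gamma\mathrm L_1(q)$. Put $t=|E:Z|$, $z=|Z|$ and $y=(q-1)/z$. The cyclic group $E/Z$ acts on the $z$ members of $\Irr_\al(Z)$ and on the $y$ cosets in $F^\times/Z$. An orbit whose stabilizers have order $j$ contributes $j$ to $K$. So
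$$K=\frac{z+y}t+\sum\Bigl(j-\frac1j\Bigr)\geq\frac{2\sqrt{q-1}}t,$$
where the sum is over all these orbits. If every orbit on cosets is regular, then $E$ acts freely, so $\al=1$ and some character is fixed. Since $t\mid d$ and $p\nmid t$, the pair $(q,t)$ is $(25,2)$, $(49,2)$, $(81,4)$ or $(243,5)$.

If $q=49$, then $K>14/2$. If $q=243$, then $K\geq33/5+24/5$.

If $q=81$, then $z+y\geq18$. So there is no fixed point, and there is exactly one nonregular orbit. It consists of two cosets. Thus $y\equiv2\pmod4$ and $z\in\{8,40\}$. But $z\neq8$ because $Z$ spans $F$, and $z=40$ gives $K>10$.

If $q=25$, then $z\in\{3,6,8,12,24\}$, and $E/Z$ acts on each of the two sets by a map $x\mapsto5x+c$ of $\mathbb Z/m\mathbb Z$, where $m=z$ or $y$. Such an involution has $0$ or $\gcd(4,m)$ fixed points, and it does have fixed points if $m$ is $3$ or $8$. Each fixed point adds $3/2$ to $(z+y)/2$, and there is at least one. In every case $K\geq8$.
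\end{proof}

\subsection{Groups with a component}

\begin{pro}\label{layer}
The group $E$ has no component.
\end{pro}

\begin{proof}
Let $L$ be the normal closure of a component with simple quotient $S$, and let $M(S)$ be the Schur multiplier of $S$. Realize $\al$ by a central extension with cyclic kernel $Z_0$ and a faithful character of $Z_0$. Put $m=|\hat L'\cap Z_0|$, where $\hat L$ is the preimage of $L$. The primes dividing $m$ divide $|M(S)|$. Call $g\in L$ \emph{good} if its order is prime to $m$. Such a $g$ has a unique lift of the same order in $\hat L'$, so it is regular in $E$ (compare \cite[Lemma 2.5]{Fan}).

If $d=2$ or $r\leq2$, we may take $L=\SL_2(5)$ or $\Sp_4(3)$, by the list of subgroups of $\GL_2(p)$ and Theorem \ref{HL}(i). Then $m=1$ and $L$ has at least seven element orders, so $K\geq8$.

Hence $d\geq3$, $r\geq3$ and $l\geq3$. In particular $k_\al(E_v)\leq2$ for $v\neq0$. Using Lemma \ref{basic}(iii), we obtain:
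\begin{itemize}
\item[(a)] good elements of odd prime order fix no nonzero vector;
\item[(b)] nontrivial good elements have at most three different orders, and at most two if one of them fixes a nonzero vector.
\end{itemize}
By (a), $L$ has cyclic Sylow $t$-subgroups for all odd primes $t\nmid m$. Some odd prime $t$ divides $|S|$ but not $|M(S)|$, so $L$ is quasisimple.

Let $m$ be odd. If $-1\in L$, then the orders $2,4,t,2t$ contradict (b). Otherwise an involution of $L$ fixes a nonzero vector, and by (b) $L$ has no element of order $4$. Then $S$ has abelian Sylow $2$-subgroups, $M(S)$ is a $2$-group, and $m=1$. Three prime divisors of $|S|$ now contradict (b).

So $m$ is even. By the list of multipliers \cite{Atlas} and the condition on Sylow subgroups, $S$ is $\PSL_2(u)$ with $u\geq5$ prime, or one of
$$\AAA_6,\ \AAA_7,\ \PSL_3(4),\ \PSU_4(3),\ \PSU_6(2),\ \Omega_7(3),\ {}^2B_2(8),\ M_{22}.$$
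In the first case $L=S$ contains $\AAA_4$, whose elements of order $3$ fix nonzero vectors, against (a). In the other cases the elements of order $5$ are good. By \cite{Atlas}, they have eigenvalue $1$ in every irreducible representation of every cover of $S$, except those of degree $4$ of $2.\AAA_6$ and $2.\AAA_7$. For these two groups $L$, however, $m$ is odd.
\end{proof}

\subsection{Groups of extraspecial type}

By Propositions \ref{semi} and \ref{layer}, $\bO_s(A)$ is nonabelian for some prime $s$. Put $N=Z\bO_s(A)$. As usual \cite[\S1]{MW}, $W=N/Z$ is a symplectic $\FF_s$-space, say of dimension $2m$, and $s\mid q-1$. We choose $s$ so that $e=s^m$ is as large as possible. By the maximality of $Z$,
\begin{equation}\label{iso}
\text{$E$ leaves invariant no nonzero totally isotropic subspace of $W$.}
\end{equation}
Moreover $E$ preserves a decomposition $V=V_1\otimes_FV_2$, where $V_1$ is the absolutely irreducible $FN$-module of dimension $e$. Put $u=\dim V_2$. For $j\geq2$ the number of tensors of rank $j$ is divisible by $p$, so if there are any, they form at least two orbits. Thus
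\begin{equation}\label{tensor}
r\geq2\min\{e,u\}-1.
\end{equation}

\begin{pro}\label{e2}
We have $e\geq3$.
\end{pro}

\begin{proof}
Let $e=2$. Then $N$ is the Fitting subgroup of $A$, and $A/Z\leq\SSS_4$. By \eqref{iso}, $N=ZQ$, where $Q\cong\QQQ_8$ is normal in $E$ and $E$ induces an automorphism of order $3$ on $Q/Q'$.

The group $E$ acts affinely on the four linear members of $\Irr_\al(Q)$. The translations come from $\bC_E(Q)$. An invariant cyclic group of translations is trivial, and both $Z$ and $\bC_E(Q)/Z$ are cyclic. So there are no translations, and the orbits on $\Irr_\al(Q)$ have lengths $1,1,3$. Hence
$$l=k_\beta(Y)+k_\gamma(Y)+k_\delta(Y_0),\qquad Y=E/Q,\quad|Y:Y_0|=3.$$
As $l\leq6$, Lemma \ref{basic}(iii) shows that a Sylow $3$-subgroup $T$ of $E$ is noncyclic of square order. The same lemma then gives $k_\delta(Y_0)\geq3$. So $l\geq5$ and $r+\eps\leq2$, and $u=1$ by \eqref{tensor}.

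An orbit on the $q+1$ lines of $V$ has length at most $24f$. If $3\mid f$, then $q=125$, because $p\neq3$. The six eigenlines of $Q$ form an invariant set, and the other $120$ lines need two orbits. This is impossible, so $T\leq A$.

Then $T$ is abelian and contains a diagonal group $\CCC_3\times\CCC_3$. So some $E_v$ with $v\neq0$ has order divisible by $3$. Its Sylow $3$-subgroups embed in $A/Z$, so they have order $3$. Hence $k_\al(E_v)\geq3$ and $\eps\geq2$, a contradiction.
\end{proof}

In particular $d\geq3$, and Lemma \ref{parity} applies. Define the \emph{rank} of a point (a $1$-space) of $V_1$ to be the dimension of its stabilizer in $W$. The rank is $E$-invariant.

If $s$ is odd, then by \eqref{iso} every element of $W$ has a lift with eigenvalues in $F$. The same is true if $s=2$ and $q\equiv1\pmod4$, which we call type $0$. If $s=2$ and $q\equiv3\pmod4$, it is true exactly for the singular vectors of an invariant quadratic form on $W$, of type $+$ or $-$.

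Let $I_j$ be the number of totally isotropic $j$-spaces of $W$, or of totally singular $j$-spaces in types $\pm$. Each of them has $s^j$ common eigenspaces, which carry the same configuration with $m-j$ in place of $m$. So the number of points of rank $j$ is
$$n_j=s^jI_jt_{m-j},$$
where $t_i$ is the number of points of rank $0$ when $m=i$, and $t_0=1$. This recursion gives $t_1=q^2+q-11$ for $s=3$, and the following values for $s=2$.
$$\begin{array}{c|c|c}
\text{type}&t_1&t_2\\\hline
0&q-5&q^3+q^2-29q+91\\
+&q-3&q^3+q^2-17q+31\\
-&q+1&(q+1)(q^2-9)
\end{array}$$
If $s$ is odd or $i\geq3$, counting eigenvectors shows that $t_i>0$.

\begin{pro}\label{u1}
We have $u=1$.
\end{pro}

\begin{proof}
Otherwise $u=2$, by \eqref{tensor}. A tensor of rank $2$ determines a plane of $V_1$, and the number of tensors over a given plane is divisible by $p$. So $E$ is transitive on planes, since $r\leq4$. By Block's lemma it is transitive on points, and so only one rank occurs. This happens only in type $-$ with $q=3$ and $m=2$. There the number $130$ of planes does not divide the order $1920$ of the projective normalizer of $N$.
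\end{proof}

Now $A/N$ embeds in $\Sp_{2m}(s)$, and in the orthogonal group in types $\pm$. From $r\leq4$ we get
\begin{equation}\label{order}
\frac{q^e-1}{q-1}\leq4\,|E:A|\,e^2\,|A:N|,\qquad|E:A|\leq f.
\end{equation}

\begin{pro}\label{last}
Hypotheses \ref{hyp} cannot hold.
\end{pro}

\begin{proof}
We apply Lemma \ref{parity} to invariant sets of points.

\smallskip
\textit{The case of odd $s$.} By \eqref{order}, $e=3$, or $e=9$ and $q=7$. If $e=9$, then $n_2=360$, $n_1=5400$ and $n_0>0$, which contradicts the lemma with $\ell=3$. If $e=3$, then $n_1=12$. In the projective normalizer of $N$, nine involutions induce $-1$ on $W$. Their one-dimensional eigenspaces form an invariant set of nine points of rank $0$. There are more than $21$ points in all, so we have the same contradiction.

\smallskip
\textit{Types $0$ and $+$.} Counting the ranks that occur gives $m\leq3$, or $m=4$ and $q=5$.

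Let $m\geq3$. Then $I_m\in\{135,30,2295\}$ is prime to $7$, while $I_{m-2}\in\{63,35,5355\}$ has $v_7=1$. If $7\mid t_1$, then $t_2\equiv96$ or $16\pmod7$, so $v_7(n_{m-2})=1$. If $7\nmid t_1$, then $m=3$ and $I_2\in\{315,105\}$, so $v_7(n_2)=1$. Both contradict the lemma with $\ell=7$.

Let $m=2$ and $t_1>0$. In type $+$ we have $(n_2,n_1,n_0)=(24,18t_1,t_2)$. The lemma forces $3\mid t_1$ and $3\mid t_2$, which is impossible. In type $0$ we have $(n_2,n_1,n_0)=(60,30t_1,t_2)$. The lemma forces $3\mid t_2$, so $q\equiv2\pmod3$, and then it forces $9\mid t_1$. Thus $q\geq41$, against \eqref{order}.

Let $m=2$ and $t_1=0$. If $q=3$, then $E$ induces a $3'$-subgroup of $\mathrm O_4^+(2)$. This is a $2$-group, against \eqref{iso}. If $q=5$, then by \eqref{iso} $E$ induces a $\{2,3\}$-subgroup of $\SSS_6$ with a nontrivial normal $3$-subgroup. It therefore lies in $\mathrm O_4^+(2)$. The points then split into invariant sets of sizes $24$, $36$ and $96$, contradicting the lemma.

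\smallskip
\textit{Type $-$ with $m\geq3$.} Counting ranks gives $m\leq4$. If $m=4$, then $q=3$ by \eqref{order}. Here $n_3=32\cdot765$, $n_1=238\cdot2560$ and $n_0>0$, against the lemma with $\ell=7$. If $m=3$ and $q>3$, then $n_0>0$, and $n_1/n_2=3(q^2-9)/10$ has odd $3$-adic valuation. If $m=3$ and $q=3$, then $E$ induces a $\{2,5\}$-subgroup of $\mathrm O_6^-(2)$. By \eqref{iso} it has a normal subgroup of order $5$. It acts as a $2$-group on the fixed plane of that subgroup, which contradicts \eqref{iso}.

\smallskip
\textit{Type $-$ with $m=2$.} Here $f$ is odd and $p\nmid|E:A|$, so \eqref{order} gives $E=A$. By \eqref{iso}, $Y=E/N\leq\SSS_5$ has order divisible by $5$. Let $R=\bO_2(N)\cong2^{1+4}_-$. Every subgroup of $\SSS_5$ of order divisible by $5$ has at least four $\beta$-characters, for every $\beta$.

Suppose that $\AAA_5\leq Y$. Then $q\geq7$, so $r\geq2$. By Lemma \ref{forms}, $E$ has at least three orbits on $\Irr_\al(R)$, one of them a fixed point. Since $Y/Y'$ is a $2$-group, $Y$ fixes all projective characters of the central odd-order group $N/R$. So the fixed point contributes at least $4$ to $l$. Hence $l\geq6$ and $K\geq8$.

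So $Y\leq\CCC_5\rtimes\CCC_4$, and orbits on points have length at most $320$. As $n_0=(q+1)(q^2-9)$, we get $q\in\{3,7\}$. An element of order $5$ fixes some $\theta\in\Irr_\al(R)$, so $l\geq4|Z|_{2'}$. Thus $|Z|=2$, $|E|\leq640$ and $l\geq4$. If $q=7$, the $1920$ vectors of rank $0$ form at least three orbits. Then $r\geq4$ and $K\geq8$.

Finally let $q=3$, so that $K\leq6$. The group $E$ is transitive on $V^\#$. For $v\neq0$ we have $R_v=\langle x\rangle$ of order $2$, and $E_v/R_v$ is a Sylow $2$-subgroup of $Y$. If $|Y|=5$, then $l\geq5$ and $K\geq7$. Otherwise take $h\in E_v$ mapping to a double transposition in $Y$. It acts trivially on $x^\perp/\langle x\rangle$, where $x$ is viewed in $W$. So $h$ acts on each eigenspace of $x$ as an element of $\QQQ_8$. It is trivial on the eigenspace containing $v$. It is not $\pm1$ on the other, since $h\notin R$. Hence $h^2=x$, and $E_v$ is cyclic of order at least $4$. This gives $K\geq8$.
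\end{proof}

\subsection{The proof}

By Section \ref{s3}, a minimal counterexample to Theorem \ref{C} satisfies Hypotheses \ref{hyp}. Propositions \ref{imp}--\ref{last} show that there is none. This proves Theorem \ref{C}, and with it Theorems \ref{A} and \ref{B}. \qed

\end{document}
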